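# Numbers of generators in graded and local Gröbner cells of height two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altafi, Iarrobino, Khatami and Yaméogo computed the generic number of generators in each Jordan cell of graded ideals of k[x,y]. We determine the whole stratification by numbers of generators for the Gröbner cell of any Cohen–Macaulay monomial ideal of height two: which strata occur, their irreducible components, their codimensions, and their point counts. The field and the number of variables are arbitrary, and in the plane the ideals need not be graded. For local Jordan cells, the generic number of generators is the maximum of the numbers attached to the single-block components. We also find all irreducible components, with their dimensions, of the Brill–Noether loci in every Hilbert–Samuel stratum, in every characteristic.

## 1. Introduction

Let k be any field. Geometric statements refer to reduced varieties over its algebraic closure. Existence statements hold over k itself. We write μ(I) for the minimal number of generators of I. For graded J, we write β_i(J) for the number of minimal generators of degree i.

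### 1.1 Notation in the plane

For a proper ideal I ⊂ k[[x,y]] of finite colength n, let I\* be its ideal of initial forms. The Hilbert function of the quotient by I\* has the form

$$T=(1,2,\dots,d,t_d,t_{d+1},\dots),\qquad d\ge t_d\ge t_{d+1}\ge\cdots .$$

For i ≥ d put δ_i = t_{i−1} − t_i, so that Σδ_i = d. Let Z_T be the variety of all ideals with Hilbert function T, and G_T the subvariety of graded ideals.

Order monomials by degree, and within a degree by y^i ≺ xy^{i−1} ≺ … ≺ x^i. The initial monomial of a series is its smallest monomial. For a partition P, let E_P be the ideal of monomials outside the diagram {x^a y^b : a < p_{b+1}}. Say that P has *diagonal lengths* T if E_P ∈ G_T. The *Jordan cell* and the *local Jordan cell* are

$$V(P)=\{J\in G_T:\operatorname{in}J=E_P\},\qquad Z(P)=\{I\in Z_T:\operatorname{in}I=E_P\}.$$

Thus I ∈ Z(P) if and only if I\* ∈ V(P).

A hook of P has *difference one* if its arm is one box longer than its leg. Its *hand* is the last box of its arm. For i ≥ d, take the δ_{i+1} row ends of degree i with the largest x-exponents. Let h_{i,1} ≤ … ≤ h_{i,δ_{i+1}} be the numbers of difference-one hooks with these hands. This is the *hook code* of P. We use two facts from [IY], recalled in [AIKY, Theorems 2.8 and 2.12].

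* **(F1)** The hook code is a bijection from partitions of diagonal lengths T to families of integers 0 ≤ h_{i,1} ≤ … ≤ h_{i,δ_{i+1}} ≤ δ_i+1, for i ≥ d.
* **(F2)** In characteristic zero, dim V(P) is the sum of these integers.

Set h_{i,0} = 0 and h_{i,δ_{i+1}+1} = δ_i+1, and define

$$b_i(P)=\max_{0\le l\le\delta_{i+1}+1}(l-h_{i,l}),\qquad \kappa_i(P)=\delta_i+1+b_i(P).$$

The number κ_i(P) is the invariant κ(P_i) of the i-th single-block component in [AIKY].

### 1.2 Previous results

The main theorem of [AIKY] (Theorems 3.11 and 5.15) assumes characteristic zero or larger than the socle degree. It says that a generic J ∈ V(P) has β_{i+1}(J) = b_i(P), so that μ(J) = δ_d+1+Σb_i(P). That paper also counts the cells with each generic value.

Conca and Valla [CV] described the Betti strata of V(P), over any field, by rank conditions on staircase matrices. For the lex-segment cell they recovered Iarrobino's irreducibility and codimension results [I2]. They observed that strata of other cells can be reducible.

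For non-graded ideals, the generic value 1+max δ_i on Z_T goes back to Briançon and Iarrobino [Br, I1]. Ideals realizing cancellations in the resolution of a lex-segment ideal are constructed in [Be, RS, MR]. Homs and Winz [HW] give rank conditions for μ on the local lex-segment cell. Oszer [Os] parametrizes the other local cells in the plane by Hilbert–Burch matrices.

For the Brill–Noether loci, Bayer, Chen and Jiang [BCJ, §2] proved, in characteristic zero or at least n, that

$$\dim\{I\in Z_T:\mu(I)=m\}\le n-\binom m2-(d+1-m).\tag{1}$$

They obtain this by expressing the dimension as a maximum over echelon patterns. They show equality when at least d+2−m of the δ_i are nonzero. Hsiao and Szenes [HS] computed the E-polynomials of the loci μ = m in the whole punctual Hilbert scheme, without fixing T.

### 1.3 Results

**Theorem A (local Jordan cells).** Let P have diagonal lengths T.

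1. The generic number of generators on Z(P) is $\max_{i\ge d}\kappa_i(P)$.
2. There is an ideal I ∈ Z(P) with μ(I) = m and β_{i+1}(I\*) = β_{i+1} for all i ≥ d if and only if b_i(P) ≤ β_{i+1} ≤ β_{i+1}(E_P) for all i ≥ d and
$$\max_{i\ge d}(\delta_i+1+\beta_{i+1})\le m\le\delta_d+1+\sum_{i\ge d}\beta_{i+1}.\tag{2}$$
Moreover, I\* can be prescribed to be any member of V(P) with these Betti numbers.
3. For m > max δ_i, the number of cells Z(P) ⊂ Z_T whose generic number of generators is at most m equals
$$\prod_{i\ge d}\left(\binom{\delta_i+\delta_{i+1}+1}{\delta_{i+1}}-\binom{\delta_i+\delta_{i+1}+1}{m+1}\right).$$

For example, take P = (3,2,2,1,1). The graded cell is the single ideal (x³, x²y, xy³, y⁵), which has four generators. Here max κ_i = 3, and (x³+y⁴, x²y, xy³) lies in Z(P).

Write $\langle z\rangle_m=\prod_{i=0}^{m-1}(1+zq^i)$, and use square brackets for Gaussian binomial coefficients. The polynomials ⟨z⟩_m are linearly independent, so the generating functions below determine each individual count.

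**Theorem B (Hilbert–Samuel strata).** Let 1+max δ_i ≤ m ≤ d+1.

1. The irreducible components of {I ∈ Z_T : μ(I) ≥ m} correspond bijectively to the integer sequences (e_i)_{i≥d} such that:
   * 0 ≤ e_i ≤ δ_i and Σe_i = d+1−m;
   * e_i ≤ δ_{i′}, where i′ is the largest index in [d,i) with e_{i′} < δ_{i′}, and e_i = 0 if there is no such index.

   On each component μ = m generically. The component indexed by (e_i) has dimension
$$n-\binom m2-\sum_i\binom{e_i+1}2 .$$
2. Choose i₀ with δ_{i₀} maximal. The dimension of the locus is $n-\binom m2-\sigma$, where σ is the sum of the d+1−m smallest members of the multiset $\bigsqcup_{i\ne i_0}\{1,\dots,\delta_i\}$.
3. Let k = F_q. The number of J ∈ G_T with β_{i+1}(J) = δ_{i+1}+1−τ_i for all i ≥ d is
$$\prod_{i\ge d}q^{\tau_i(\tau_i-1)}{\delta_i\brack\tau_i-1}{\delta_{i+1}+1\brack\tau_i}.\tag{3}$$
For each J ∈ G_T,
$$\sum_{I:\,I^*=J}\langle z\rangle_{\mu(I)}=q^{f}\langle z\rangle_{\delta_d+1}\prod_{i\ge d}\langle zq^{\delta_i+1}\rangle_{\beta_{i+1}(J)},\tag{4}$$
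where $f=n-\sum_i\binom{\delta_i+1}2-\sum_i(\delta_i+1)\delta_{i+1}$.

For example, take T = (1,2,3,4,5,3,1) and m = 4. There are two components, with (e₅,e₆,e₇) = (0,1,1) and (0,2,0). Their dimensions are 11 and 10.

Both theorems rest on a general one. Let R = k[[x₁,…,x_ν]], with maximal ideal 𝔪. Fix the following data.

* A multiplicative total order ≺ on Laurent monomials, such that each monomial has only finitely many smaller monomials. The initial monomial of a series is its smallest monomial.
* A homomorphism deg from Laurent monomials to an abelian group Γ. A series is *homogeneous* if all its monomials have the same degree. An ideal is homogeneous if it is generated by such series.
* A monomial ideal E such that R/E is Cohen–Macaulay of codimension two, and each degree contains only finitely many monomials outside E.

Let 𝒱(E) be the variety of homogeneous ideals with initial ideal E. Its coordinates are the coefficients of the reduced standard basis. The standard grading gives the homogeneous Gröbner cells for every term order: compare degrees first, then reverse the term order. In the plane, the standard and trivial gradings give V(P) and Z(P).

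Let G be the set of minimal generators of E, and G_γ those of degree γ. Let Σ be the multiset of multidegrees of the minimal syzygies of E, written as monomials. Each member of Σ is a proper multiple of a generator, so none belongs to G. Define the *level* of g ∈ G_γ by

$$H(g)=\#\{g'\in G_\gamma:g'\preceq g\}-\#\{s\in\Sigma:\deg s=\gamma,\ s\prec g\}.$$

Put H_γ = max({0} ∪ H(G_γ)). Call D ⊂ G_γ *dominant* if every g ∈ G_γ∖D satisfies H(g) ≤ H(g⁻), where g⁻ is the last element of D before g. If there is no such element, we require H(g) ≤ 0. Finally, let μ_γ(I) = dim (I/𝔪I)_γ.

**Theorem C (all cells of height two).**

1. 𝒱(E) is an affine space. A tuple (m_γ) equals (μ_γ(I)) for some I ∈ 𝒱(E) if and only if H_γ ≤ m_γ ≤ |G_γ| for all γ. The generic tuple is (H_γ).
2. For such a tuple, the closure of {μ_γ = m_γ for all γ} is {μ_γ ≥ m_γ for all γ}. Its irreducible components correspond bijectively to the tuples of dominant subsets D_γ ⊂ G_γ with |D_γ| = m_γ. The corresponding codimension is
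$$\sum_\gamma\Big(\binom{m_\gamma+1}2-\sum_{g\in D_\gamma}H(g)\Big).$$
3. Over F_q,
$$\sum_{I\in\mathcal V(E)}\prod_\gamma\langle z_\gamma\rangle_{\mu_\gamma(I)}=q^{\dim\mathcal V(E)}\prod_{g\in G}\big(1+z_{\deg g}\,q^{H(g)-1}\big).$$

**What is new.** The main formula of [AIKY] is the generic statement of C(1) for two variables and the standard grading. Theorem A extends that formula and the count of cells to non-graded ideals. Theorem C describes every stratum, in any number of variables. Theorem B replaces the bound (1) by a list of components and a closed dimension formula, with no hypothesis on the characteristic. It also refines the count of [HS] by the Hilbert function and the Betti numbers of I\*.

The method of deforming Hilbert–Burch matrices follows [I1, CV, HW, Os]. In the plane, Proposition 3 below is close to their parametrizations, and its standard graded case is in [CV].

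## 2. A normal form

Write I(M) for the ideal of maximal minors of a (t+1)×t matrix M. We use the Hilbert–Burch theorem [Ei, Theorem 20.15]. If M resolves an ideal, the corresponding generators are a common multiple of the signed maximal minors of M. Conversely, M resolves I(M) when I(M) has height two.

Take the minimal multigraded resolution

$$0\to F_1\xrightarrow{M_0}F_0\xrightarrow{\Phi_0}E\to0 .$$

Label the bases of F₁, F₀ and R by Σ, G and 1. Rescale a column so that the signed maximal minors of M₀ are exactly the generators g.

Consider a matrix between any two of these free modules. A monomial u occurring in row v and column v′ has *weight* uv/v′. Weights multiply under composition, and M₀ and Φ₀ have weight 1. Only finitely many weights lie below any given bound. Hence iterations that strictly increase the lowest weight converge coefficientwise.

Call a matrix *positive* if all its weights w satisfy w ≻ 1 and deg w = 0. If a is square and positive, then 1+a is invertible. Let 𝓜 be the set of matrices M with M−M₀ positive.

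We recall division. Suppose Φ = (f_g) is a row with Φ−Φ₀ positive. For each monomial of E, fix a generator dividing it. Cancelling the terms of a series φ that lie in E, in increasing order, gives

$$\varphi=\Phi v+\rho,$$

where ρ has no monomial in E. All multidegrees occurring in v are ⪰ in φ, and the process preserves homogeneity. Each coefficient of v and ρ is a polynomial in the coefficients of φ and Φ. If φ and all f_g belong to an ideal with initial ideal E, then ρ = 0.

**Lemma 1.** Suppose Φ−Φ₀ is positive, M ∈ 𝓜 and ΦM = 0. Then M resolves im Φ, and in(im Φ) = E.

*Proof.* Let v ∈ F₀ be nonzero, and let v₀ be its component of smallest multidegree. If Φ₀v₀ ≠ 0, this is the initial term of Φv, and it lies in E. Otherwise v₀ = M₀u₀, with u₀ of the same multidegree. Then v−Mu₀ has the same image as v and involves only larger multidegrees.

Iterating, we find that either Φv is nonzero with initial monomial in E, or v = M(u₀+u₁+⋯). Finally, M is injective because M₀ is. ∎

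**Lemma 2.** The map M ↦ I(M) sends 𝓜 onto 𝒱(E), and M resolves I(M). We have I(M) = I(M′) if and only if (1+a)M = M′(1+b) for some positive a and b.

*Proof.* Expand the minor of M omitting row g. A product of terms of weights w₁,…,w_t contributes the monomial

$$w_1\cdots w_t\prod_{s\in\Sigma}s\Big/\prod_{g'\ne g}g'=w_1\cdots w_t\,g .$$

The equality follows from the case M = M₀. So the row Φ of signed minors satisfies the hypotheses of Lemma 1. Hence I(M) ∈ 𝒱(E), and M resolves it.

Conversely, let I ∈ 𝒱(E) have reduced standard basis Φ. The row ΦM₀ is positive and has entries in I. Division gives ΦM₀ = ΦN with N positive. By Lemma 1, M = M₀−N resolves I. Thus I = θ·I(M) for some θ ∈ R. Both I and I(M) have initial ideal E, so θ is a unit.

Now suppose I(M) = I(M′), with rows of minors Φ and Φ′. Division gives Φ = Φ′(1+a) with a positive. By exactness, (1+a)M−M′ = M′b for some b. Taking parts of degree zero, we may assume that all weights of b have degree zero. If b_w is the lowest-weight component of b, then M₀b_w ≠ 0 is the lowest-weight component of the left side. So w ≻ 1, and b is positive.

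The converse holds because invertible row and column operations preserve I(M). ∎

Let Mat(E) be the space of scalar G×Σ matrices whose (g,s) entry is zero unless deg g = deg s and s ≺ g.

**Proposition 3.** There is an isomorphism 𝒱(E) ≅ Mat(E)×𝔸^r over k, for some r, with the following property. If I has first coordinate X, then I/𝔪I ≅ coker X as graded vector spaces.

*Proof.* For w ≻ 1 of degree zero, let W_w be the space of matrices F₁ → F₀ of weight w. Put

$$O_w=\{aM_0-M_0b: a,b\text{ of weight }w\}\subset W_w .$$

Since the resolution is minimal, all entries of matrices in O_w lie in 𝔪. We can therefore choose a complement C_w of O_w that is the direct sum of two spaces: all scalar matrices in W_w, and a space of matrices with entries in 𝔪. Put

$$\mathcal S=M_0+\bigoplus_w C_w .$$

Here C_w ≅ W_w/O_w = Ext¹(E,E)_w, computed over the polynomial ring. The module Ext¹(E,E) is finitely generated. It is a quotient of Ext¹(E,F₀) = Ext²(R/E,F₀), so it is killed by E. Our finiteness assumption therefore makes 𝒮 finite-dimensional. We claim that M ↦ I(M) is a bijection 𝒮 → 𝒱(E).

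*Surjectivity.* Start with M ∈ 𝓜 and treat the weights w in increasing order. Write the component of weight w as c+aM₀−M₀b, with c ∈ C_w, choosing (a,b) by a fixed linear rule. Replace M by (1−a)M(1+b). This changes that component to c and leaves lower weights unchanged. The products of these operations converge to invertible matrices. The limit of M lies in 𝒮 and has the same ideal of minors.

*Injectivity.* Suppose M, M′ ∈ 𝒮 and AM = M′B, where A = 1+a and B = 1+b with a, b positive and not both zero. Let w be the lowest weight occurring in (a,b). Since M−M′ = M′b−aM, the difference M−M′ has no weight below w, and

$$(M-M')_w=M_0b_w-a_wM_0\in C_w\cap O_w=0 .$$

Thus (a_w,b_w) is an endomorphism of the resolution of E. Since R is a normal domain, End(E) = R. So the induced endomorphism of E is multiplication by some θ ∈ R of weight w. Consequently there is η: F₀ → F₁ of weight w with

$$a_w=\theta+M_0\eta,\qquad b_w=\theta+\eta M_0 .$$

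Now (1−θ−Mη)M = M(1−θ−ηM). We may therefore replace (A,B) by

$$\big(A(1-\theta-M\eta),\ B(1-\theta-\eta M)\big).$$

This preserves the relation AM = M′B and strictly increases w. Repeating gives M = M′.

The bijection and its inverse are computed by division, minors and fixed linear operations. Each output coefficient depends on finitely many steps. So both maps are polynomial.

Finally, I(M)/𝔪I(M) = coker(M mod 𝔪). By the choice of the C_w, the map M ↦ M mod 𝔪 is a linear projection of 𝒮 onto Mat(E). ∎

We will need the dimension. Put $K=\sum_{g\in G}g-\sum_{s\in\Sigma}s$. Taking the Euler characteristic of the Hom complex of the resolution, and using End(E) = R, shows that Ext¹(E,E) has multigraded Hilbert series

$$\frac{1-K(x_1,\dots,x_\nu)K(x_1^{-1},\dots,x_\nu^{-1})}{\prod_i(1-x_i)}.\tag{5}$$

In particular, dim 𝒱(E) does not depend on k. Hence (F2) holds over every field.

## 3. Staircase matrices

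Fix a degree γ, and order the generators and syzygies of that degree together. Break ties between syzygies arbitrarily. Let 𝒳 be the corresponding block of Mat(E). Its rows are g₁ ≺ … ≺ g_p, and row g_i has i−H(g_i) free entries. For X ∈ 𝒳 put μ(X) = p − rank X.

Call a row a *record* if its level is positive and exceeds all earlier levels. Since H(g₁) ≤ 1 and levels rise by at most one at each step, the records have levels 1,…,H_γ. For a set D of rows put

$$c(D)=\binom{|D|+1}2-\sum_{g\in D}H(g).$$

**Lemma 4.**

1. The values of μ on 𝒳 are exactly H_γ,…,p.
2. For m in this range, {μ ≥ m} is the closure of {μ = m}. Its components correspond to the dominant m-subsets D, and have codimensions c(D).
3. The codimension of {μ ≥ m} is the minimum of c(D) over the m-subsets containing all records.
4. Over F_q, the average of ⟨z⟩_{μ(X)} on 𝒳 is $\prod_g(1+zq^{H(g)-1})$.

Part 1 is classical. Part 4 is a form of the Garsia–Remmel factorization combined with Haglund's theorem [GR, Ha]. The echelon strata used below also appear in [BCJ]. The additional point is to decide which of them give components.

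*Proof.* Let D(X) be the set of rows of X that lie in the span of the earlier rows. Then |D(X)| = μ(X). Let 𝒳_D be the locally closed set where D(X) = D.

Build 𝒳_D one row at a time. Each step gives a vector bundle, or an open subset of one, over the previous step. If g_i is the l-th element of D, that row is confined to a subspace of dimension i−l, hence of codimension l−H(g_i). So 𝒳_D, when nonempty, is irreducible of codimension c(D).

(1) The first i rows are supported on i−H(g_i) columns. Hence μ ≥ H_γ. Conversely, suppose D contains all records. Then at most i−H(g_i) of the first i rows lie outside D. We may therefore put a 1 in the l-th column of the l-th row outside D, for each l, and zeros elsewhere. This matrix lies in 𝒳_D. So every value from H_γ to p occurs.

(2) Suppose μ(X) > H_γ, and choose Y ∈ 𝒳 of maximal rank. Over k(ε), the matrix X+εY has larger rank than X. Add the entries of εY to X one at a time. Each step changes the rank by at most one, so some intermediate matrix has rank exactly rank X+1. It specializes to X at ε = 0. This proves the closure statement.

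The components of {μ ≥ m} are therefore the closures of those 𝒳_D, with |D| = m, that have nonempty interior in {μ = m}. We show that these D are exactly the dominant ones.

Suppose dominance fails at g ∉ D. If no element of D precedes g, then H(g) > 0. The rows up to g are then always dependent, so 𝒳_D is empty. Otherwise H(g) > H(g⁻), so the interval (g⁻,g] contains more rows than columns. For X ∈ 𝒳_D, these rows are independent modulo the rows ⪯ g⁻. Some nontrivial combination v of them vanishes on the columns in the interval. Thus v is supported on the columns before g⁻.

Adding εv to row g⁻ keeps the matrix in 𝒳 and preserves its rank. For ε ≠ 0, it removes g⁻ from D(X). Hence 𝒳_D has empty interior in {μ = m}.

Now suppose D is dominant. Its elements cut the remaining rows and columns into intervals. Every initial segment of such an interval has at least as many columns as rows. Match the l-th row of each interval with the l-th column of that interval. The resulting 0–1 matrix X lies in 𝒳_D.

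For g ∈ D, let r₋ be the rank of the submatrix of X on the rows and columns before g. Let r₊ be the rank on the rows and columns after g. Then r₋+r₊ = rank X. Let X′ have the same rank as X and lie in a small enough neighbourhood of X. Its two corresponding submatrices have ranks at least r₋ and r₊. By block triangularity, the rows ⪯ g of X′ have rank at most rank X′ − r₊ = r₋. The rows ≺ g already have rank at least r₋, so g ∈ D(X′).

This holds for every g ∈ D, so D(X′) = D by cardinality. Thus X is an interior point.

(3) Every dominant set contains all records. Every set containing all records has 𝒳_D nonempty, by the proof of (1). Now apply (2).

(4) Choose the rows successively and uniformly. Suppose the rows before g have corank u. Then row g lies in their span with probability q^{H(g)−1−u}. In that event, ⟨z⟩_u is multiplied by 1+zq^u, and otherwise it is unchanged. The expected multiplier is 1+zq^{H(g)−1}, whatever the earlier rows are. ∎

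**Proof of Theorem C.** The space Mat(E) is the product of its blocks over all γ. Apply Proposition 3, and then Lemma 4 to each block. ∎

## 4. Levels and the hook code

From now on R = k[[x,y]], the order is that of §1.1, and E = E_P. Write |u| for the total degree of u.

**Lemma 5.** The generators of total degree d have levels 1,…,δ_d+1, for both the standard and the trivial grading.

For i ≥ d, the generators of total degree i+1 correspond, in order, to the indices 1 ≤ l ≤ δ_{i+1}+1 with h_{i,l} = h_{i,l−1}. The level of such a generator is l−h_{i,l} for the standard grading, and δ_i+1+l−h_{i,l} for the trivial grading. Moreover,

$$\#\{g\in G:|g|\le i\}-\#\{s\in\Sigma:|s|\le i\}=\delta_i+1\qquad(i\ge d).\tag{6}$$

*Proof.* For a ≥ 0, let u_a = x^a y^b with b minimal such that u_a ∈ E. Put c_a = |u_a|. Then c_{a+1} ≤ c_a+1 and c_a → ∞. The number of a with c_a ≤ i is dim E_i = i+1−t_i. So each i ≥ d occurs exactly δ_i+1 times in the sequence c, and no smaller value occurs.

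We first show that h_{i,l} is the number of occurrences of i before the l-th occurrence of i+1. The monomial x^a y^{i−a} ends a row of P exactly when c_a ≥ i+1 ≥ c_{a+1}. The hook with this hand and with corner in column a′ ≤ a has its foot in degree c_{a′}−1. It has difference one exactly when c_{a′} = i.

Let a₁ < a₂ be consecutive positions of i+1 in c. Since c rises by at most one at each step, exactly one a ∈ [a₁,a₂) gives a row end of degree i, and c ≥ i+1 on [a₁,a]. From the last occurrence of i+1 onwards, there is no such row end and no occurrence of i. This proves the description of h_{i,l}, including the last index.

The monomial u_a fails to be a minimal generator exactly when a > 0 and u_a = xu_{a−1}, that is, when c_{a−1} = c_a−1. If a is the l-th position of i+1, this happens exactly when h_{i,l} > h_{i,l−1}. The syzygy multidegrees are the monomials xu_{a−1} for which a > 0 and u_a is a minimal generator.

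Thus the lists (u_a) and (xu_a) arise from G and Σ by adding the same monomials to both. This gives (6). It also shows that, for the trivial grading and u_a ∈ G,

$$H(u_a)=\#\{b:u_b\preceq u_a\}-\#\{b:xu_b\preceq u_a\}.$$

If c_a = i+1, the right side equals

$$\#\{b:c_b=i\}+\#\{b\le a:c_b=i+1\}-\#\{b<a:c_b=i\}.$$

For the standard grading the first term is absent. This gives all the stated levels, with i = d−1 for the generators of degree d. ∎

If b_i(P) > 0, the first index l maximizing l−h_{i,l} satisfies h_{i,l} = h_{i,l−1}. So for the standard grading, H_{i+1} = b_i(P). By Theorem C, the Betti numbers occurring in V(P) are exactly those with

$$\beta_d=\delta_d+1,\qquad b_i(P)\le\beta_{i+1}\le\beta_{i+1}(E_P)\quad(i\ge d).\tag{7}$$

Lemma 5 also makes the components and point counts of Theorem C explicit for V(P) and Z(P).

## 5. Ideals with a given tangent cone

**Proposition 6.** Let J ∈ G_T. The set {I : I\* = J} is an affine space of dimension f, with f as in Theorem B. It is the product of an affine space and a space of staircase matrices as in §3, compatibly with μ. The levels of the rows are 1,…,δ_d+1, followed, for each i ≥ d, by

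$$\delta_i+2,\ \dots,\ \delta_i+1+\beta_{i+1}(J).$$

*Proof.* Let J ∈ V(P). Construct the slices 𝒮 for the trivial and the standard grading, using the same complements C_w. For M in the first slice, let M\* be the sum of its components whose weights have total degree zero. Then M ↦ M\* is a linear projection onto the second slice.

The minors of M\* are the initial forms of the minors of M. So I(M\*) ⊂ I(M)\*, and equality holds because the colengths agree. Hence the fibre over J is an affine space, with coordinates given by the C_w with |w| > 0.

To find its dimension, set x = y = z in (5). Put T(z) = Σt_i z^i and Δ(z) = (1−z)T(z). Since K = 1−(1−z)²T(z), the series becomes

$$T(z)+z^{-2}T(z^{-1})+z^{-1}\Delta(z)\Delta(z^{-1}).$$

The coefficients of Δ are d ones, followed by the numbers −δ_i. The Laurent polynomial Δ(z)Δ(z⁻¹) is symmetric, vanishes at z = 1, and has constant term d+Σδ_i² = Σδ_i(δ_i+1). So the coefficients of the displayed series in degrees ≥ 0 sum to $n-\sum\binom{\delta_i+1}2$. Its constant term is

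$$d-\delta_d+\sum\delta_i\delta_{i+1}=\sum(\delta_i+1)\delta_{i+1}.$$

The difference of these two numbers is f.

On the fibre, the matrix X = M mod 𝔪 is block triangular by total degree. The blocks with |g| = |s| are fixed by J, and the entries with |g| > |s| are free coordinates. Change bases within each degree to put the fixed blocks in rank normal form. Collecting the pivot rows and columns first, write

$$X=\begin{pmatrix}U&Y_1\\Y_2&Y\end{pmatrix},$$

where U is unitriangular. The entries of Y₁, Y₂ and Y vanish unless the row degree exceeds the column degree. The entries of U⁻¹ vanish unless the row degree is at least the column degree.

So Y′ = Y − Y₂U⁻¹Y₁ has the same shape as Y, and its entries can replace those of Y as coordinates. Also coker X ≅ coker Y′.

The matrix Y′ has β_i(J) rows of degree i. It is a staircase matrix if, within each degree, we order the rows before the columns. We removed equally many rows and columns in each degree, so (6) still holds for Y′. This gives the stated levels. ∎

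**Proof of Theorem A.** The largest level in Proposition 6 is max_i(δ_i+1+β_{i+1}(J)). Terms with β_{i+1}(J) = 0 do not affect this maximum: by (6), δ_i+1 is at most the level of the last row of degree ≤ i. Lemma 4(1) now shows that μ takes exactly the values (2) on the fibre over J. Together with (7), this proves part 2.

The cell Z(P) is irreducible and μ is upper semicontinuous. So the generic value is the least value, which is obtained by taking β_{i+1} = b_i(P) in (2). This proves part 1.

By (F1), the blocks of the hook code vary independently. Block i has $\binom{\delta_i+\delta_{i+1}+1}{\delta_{i+1}}$ possible values. For m > max(δ_i,δ_{i+1}), exactly $\binom{\delta_i+\delta_{i+1}+1}{m+1}$ of them have κ_i ≥ m+1. This is the lattice-path count of [AIKY, Theorem 4.2]. Part 3 now follows from part 1. ∎

## 6. Proof of Theorem B

### 6.1 Reduction to one cell

Assume k is algebraically closed, and view Z_T in the Grassmannian of R/𝔪ⁿ. Let L ∈ G_T be the lex-segment ideal, which in each degree is spanned by the smallest monomials. Its sequence c is nondecreasing, so h_{i,l} = δ_i+1 for all l ≥ 1. Write Z(L) for its local cell.

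An ideal I ∈ Z_T lies in Z(L) exactly when, for every i, the monomials of degree ≤ i outside L form a basis of R/(I+𝔪^{i+1}). So Z(L) is open in Z_T. By (F2) and Proposition 6,

$$\dim Z(L)=n-\sum_i\binom{\delta_i+1}2 .$$

In small characteristic the GL₂-translates of Z(L) need not cover Z_T. The next lemma replaces that covering argument.

**Lemma 7.** Every irreducible component of {I ∈ Z_T : μ(I) ≥ m} contains L.

*Proof.* Let G, Σ and M₀ refer to L, and fix a large integer N > n. Let 𝒩 be the vector space of G×Σ matrices of polynomials of degree ≤ N whose (g,s) entry has order at least |s|−|g|. For M ∈ 𝒩, let M\* retain the terms of degree exactly |s|−|g| in each entry. Let 𝒩° be the open set where I(M\*) is 𝔪-primary. It contains M₀.

For M ∈ 𝒩°, the matrix M\* resolves I(M\*), which therefore has Hilbert function T. The proof of Lemma 1, with total degree in place of multidegree and M\* in place of M₀, shows that M resolves I(M) and that I(M)\* = I(M\*). Since the colength is constant, M ↦ I(M) is a morphism 𝒩° → Z_T. Moreover,

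$$\mu(I(M))=d+1-\operatorname{rank}(M\bmod\mathfrak m).$$

This morphism is surjective. Indeed, let I ∈ Z(P), and take a matrix for I from Lemma 2. By Lemma 5, β_{i+1}(E_P) ≤ δ_{i+1} = β_{i+1}(L) for i ≥ d. By (6), the number of generators minus the number of syzygies in each degree depends only on T. So adding identity blocks in suitable degrees gives a matrix with the row and column degrees of L. Truncating its entries at degree N does not affect its leading part. It changes the minors only by elements of 𝔪^{n+1} ⊂ 𝔪I, so by Nakayama's lemma they still generate I.

The locus rank(M mod 𝔪) ≤ d+1−m in 𝒩 is the product of a closed cone and the linear space {M ≡ 0 mod 𝔪}. Each of its irreducible components therefore contains M₀. Intersect these components with 𝒩° and take images. This writes {μ ≥ m} as a finite union of irreducible sets containing L. ∎

So the components in Theorem B are the closures of the components of {μ ≥ m} in Z(L).

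### 6.2 Components and dimensions

By Lemma 5, the levels of L for the trivial grading are 1, followed by the runs

$$2,3,\dots,\delta_i+1\qquad(i=d,d+1,\dots).$$

A dominant set D contains the first generator. If it contains an element of a run, it contains the rest of that run. So D omits the first e_i elements of run i, for some 0 ≤ e_i ≤ δ_i. The condition |D| = m reads Σe_i = d+1−m.

The last element of D before run i has level δ_{i′}+1, with i′ as in the theorem. If there is no such i′, it has level 1. Dominance is therefore exactly the stated condition on (e_i).

We have $\sum_{g\in G}(H(g)-1)=\sum_i\binom{\delta_i+1}2$. Hence every m-subset D satisfies

$$\dim Z(L)-c(D)=n-\binom m2-\sum_{g\notin D}(H(g)-1).$$

For dominant D, the last sum is $\sum_i\binom{e_i+1}2$. Theorem C(2) now gives part 1.

The values H(g)−1 on the rows that are not records form the multiset $\bigsqcup_{i\ne i_0}\{1,\dots,\delta_i\}$. So Lemma 4(3) gives part 2.

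### 6.3 Point counts

Formula (4) follows from Proposition 6 and Lemma 4(4).

For (3), combine Theorem C(3), Lemma 5, (F1) and (F2). They give

$$\sum_{J\in G_T}\prod_{i\ge d}\langle z_i\rangle_{\beta_{i+1}(J)}=\prod_{i\ge d}Q_{\delta_i+1,\delta_{i+1}}(z_i),$$

where

$$Q_{p,t}(z)=\sum_{0=h_0\le h_1\le\dots\le h_{t+1}=p}q^{h_1+\dots+h_{t+1}-p}\prod_{l:\,h_l=h_{l-1}}\big(1+zq^{l-1-h_l}\big).$$

A contribution to the coefficient of z^r consists of an r-subset Λ ⊂ {1,…,t+1} and a sequence with h_l = h_{l−1} for all l ∈ Λ. Its exponent of q is

$$\sum_{l\in\Lambda}(l-1)+\sum_{l\notin\Lambda}h_l-p .$$

Deleting the entries indexed by Λ leaves an arbitrary nondecreasing sequence from 0 to p with t−r intermediate entries. Hence the coefficient of z^r is

$$q^{\binom r2}{t+1\brack r}{p+t-r\brack p}.\tag{8}$$

Now consider

$$\sum_\tau q^{\tau(\tau-1)}{p-1\brack\tau-1}{t+1\brack\tau}\langle z\rangle_{t+1-\tau}.\tag{9}$$

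By the q-binomial theorem, its coefficient of z^r is

$$q^{\binom r2}{t+1\brack r}\sum_\tau q^{\tau(\tau-1)}{p-1\brack p-\tau}{t+1-r\brack\tau}.$$

By the q-Vandermonde identity, this equals (8). So Q_{p,t} equals (9). Comparing coefficients of the products $\prod_i\langle z_i\rangle_{\beta_{i+1}}$ proves (3). ∎
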